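\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Distinct values and exchangeable sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a total variation error which tends to zero, the possible laws of the number of distinct values among $n$ terms of an infinite exchangeable sequence. They are the mixtures of the laws obtained by sampling from uniform distributions. This description is shown to be exact for $n=4$ and inexact for every $n\geq 6$. We also answer a question of Pitman by showing that these laws do not determine the underlying partition structure.
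\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Zhu \cite{Z} posed the problem of finding all possible laws of $K_n$, the number of distinct values among the first $n$ terms of an infinite exchangeable sequence. Restrictions first appear at $n=3$, where Pitman observed that $\pp(K_3=2)\leq 3/4$. The basic examples are the laws $v_{n,m}$ of the number $K_{n,m}$ of occupied boxes when $n$ balls are dropped uniformly into $m$ boxes. We allow $m=\infty$, for which $K_{n,\infty}=n$. Write $\LL_n$ for the set of all possible laws of $K_n$, and $\UU_n\subseteq\LL_n$ for the set of mixtures of the $v_{n,m}$. Zhu proved that $\LL_3=\UU_3$, and conjectured that $\LL_n=\UU_n$ for all $n$.

A later version of \cite{Z}, which we quote from memory, reports two results of Yakubovich: every $v_{n,m}$ is an extreme point of $\UU_n$ for $n\geq3$, and $\LL_7\neq\UU_7$. The conjecture is there amended to say that equality holds for $n=4,5$ and fails for all $n\geq6$, and the description of $\LL_n$ is left open for every $n\geq4$.

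Our main result solves the problem asymptotically. With $\|\cdot\|$ denoting total variation distance, put
\[ d_n=\sup_{P\in\LL_n}\ \min_{Q\in\UU_n}\|P-Q\|. \]
We prove that
\[ \lim_{n\to\infty}d_n=0. \]
So the original conjecture, although false, gives the right answer for large $n$, uniformly over all exchangeable sequences. We also prove the amended conjecture for every $n$ except one:
\begin{enumerate}
\item $d_4=0$;
\item $d_n>0$ for all $n\geq6$.
\end{enumerate}
We do not decide whether $d_5=0$, and we do not describe $\LL_n$ exactly for a fixed $n\geq5$.

Section \ref{back} reduces the problem to independent sampling and collects the limit theorems we need, chiefly the local limit theorem of Hwang and Janson \cite{HJ}. Section \ref{var} proves that uniform sampling minimizes the Poisson approximation to the variance of $K_n$ when the corresponding approximation to the mean is fixed.

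Section \ref{large} shows that $d_n\to0$. When the variance of $K_n$ grows, the inequality of Section \ref{var} leaves a non-negative surplus of variance, which is supplied by randomizing the number of boxes. When the variance is bounded we construct the mixture directly.

Section \ref{four} treats $n=4$, and Section \ref{six} gives counterexamples for all $n\geq6$. Section \ref{struct} answers Problem 11 of Pitman \cite{P}, which asks whether the laws of $K_1,K_2,\ldots$ determine the partition structure.

\section{Probabilistic background}\label{back}

Throughout, $S(n,k)$ is a Stirling number of the second kind and $(m)_k=m(m-1)\cdots(m-k+1)$, so that
\[ v_{n,m}(k)=\frac{S(n,k)\,(m)_k}{m^n}. \]
Since $v_{n,m}\to v_{n,\infty}$ as $m\to\infty$, the convex set $\UU_n$ is compact. A survey of occupancy problems is \cite{GHP}.

\subsection{Reduction to independent sampling}

By de Finetti's theorem, each element of $\LL_n$ is a mixture of laws coming from i.i.d.\ sequences. For fixed $n$, each of those is a limit of laws coming from distributions with finitely many atoms: merge the atoms in a tail of small mass, and replace the non-atomic part by many small atoms. The distance to $\UU_n$ is convex and continuous. Hence in the definition of $d_n$ it is enough to consider i.i.d.\ sampling from a finite probability vector $p=(p_i)$.

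Given $p$, we write $\lambda_i=np_i$ and $P_r=\sum_ip_i^r$. We let $X$ be the size-biased frequency, that is, $X=p_I$ where $\pp(I=i)=p_i$. Thus $\ee[X^r]=P_{r+1}$.

\subsection{Normal approximation}

Define
\begin{equation}\label{Msigma}
M=\sum_i(1-e^{-\lambda_i}),\qquad
\sigma^2=\sum_ie^{-\lambda_i}(1-e^{-\lambda_i})-\frac1n\Big(\sum_i\lambda_ie^{-\lambda_i}\Big)^2 .
\end{equation}
It matters below that the constants in the next theorem are absolute, since $p$ will vary with $n$.

\begin{theorem}\label{hj} (\cite{HJ})
Uniformly in $n$ and $p$, one has $\ee[K_n]=M+O(1)$ and $\Var(K_n)=\sigma^2+O(1)$. If $s^2=\Var(K_n)>0$, then uniformly in $n$, $p$ and the integer $k$,
\[ \pp(K_n=k)=\frac{1}{\sqrt{2\pi}\,s}\,e^{-(k-\ee[K_n])^2/2s^2}+O(s^{-2}). \]
\end{theorem}

In what follows $G$ is a standard normal variable. For integer valued variables depending on $n$, we write $Y\approx Y'$ if the total variation distance between their laws tends to $0$. Theorem \ref{hj} and Scheff\'e's lemma give
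\begin{equation}\label{normal}
K_n\approx\lfloor M+\sigma G\rfloor\qquad\text{whenever }\sigma\to\infty.
\end{equation}

For real $x>0$, put $y=n/x$ and
\[ \eps(x)=xe^{-y},\qquad M(x)=x-\eps(x),\qquad \sigma^2(x)=\eps(x)\big(1-(1+y)e^{-y}\big). \]
For an integer $m$, the numbers $M(m)$ and $\sigma^2(m)$ are the quantities (\ref{Msigma}) for the uniform distribution on $m$ points. The derivative $\eps'(x)=(1+y)e^{-y}$ lies in $(0,1)$ and increases with $x$, and $M(x)$ increases from $0$ to $n$. Since $\sigma^2(x)=\eps(x)M'(x)$, one computes that
\begin{equation}\label{lip}
\frac{d\sigma^2(x)}{dM(x)}=(1+y)e^{-y}-\frac{y^2e^{-y}}{e^y-1-y}\in[-2,1].
\end{equation}

\subsection{Poisson approximation}

The two lemmas of this subsection are standard, and we include proofs to make their uniformity clear.

\begin{lemma}\label{empty}
The total variation distance between the law of $m-K_{n,m}$ and the Poisson law of mean $\eps(m)$ tends to $0$ uniformly as $y=n/m\to\infty$.
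\end{lemma}

\begin{proof}
The case $m=1$ is trivial. For $m\geq2$, the number $W$ of empty boxes has mean $a_m=m(1-1/m)^n$, and $\ee[W(W-1)]=a_ma_{m-1}$. It is a sum of negatively related indicators, so its distance to the Poisson law of mean $a_m$ is at most
\[ 1-\Var(W)/a_m=a_m-a_{m-1} \]
by Corollary 2.C.2 of \cite{BHJ}. The inequality $0\leq e^{-y}-(1-y/n)^n\leq y^2e^{-y}/n$ gives $|a_m-\eps(m)|\leq ye^{-y}$, and similarly for $m-1$. Since $\eps'(m)\to0$, the lemma follows.
\end{proof}

In Lemma \ref{poisson}, the $N_i$ are independent Poisson variables with means $\lambda_i$, and $C$ is a fixed constant. The conclusions are uniform in $p$.

\begin{lemma}\label{poisson}
\begin{enumerate}
\item If $\sum_i\lambda_i^2\leq C$, then $n-K_n\approx\sum_i(N_i-1)_+$.
\item If $\sum_{\lambda_i\leq1}\lambda_i+\sum_{\lambda_i>1}e^{-\lambda_i}\leq C$, then $K_n\approx\#\{i:N_i>0\}$.
\end{enumerate}
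\end{lemma}

\begin{proof}
Let the balls arrive as a Poisson process of rate $n$, so that the $N_i$ are the box counts at time $1$. Put $\eta=n^{-1/3}$. With probability tending to $1$, the $n$th ball arrives during $[1-\eta,1+\eta]$. The number of occupied boxes and the number of repeated values are both non-decreasing in time. So it suffices to show that the relevant one has expected increment $o(1)$ on this interval.

In part 1 the expected increment is at most $2\eta(1+\eta)\sum_i\lambda_i^2$. In part 2 it is at most $2\eta\sum_i\lambda_ie^{-(1-\eta)\lambda_i}$. The ranges $\lambda_i\leq1$, $1<\lambda_i\leq3\log n$ and $\lambda_i>3\log n$ contribute $O(1)$, $O(\log n)$ and $o(1)$ to the last sum.
\end{proof}

Applied to the uniform distribution, part 1 recovers the birthday approximation: if $n^2/m$ is bounded, then $n-K_{n,m}$ is within $o(1)$ of the Poisson law of mean $n^2/2m$.

\section{A variance inequality}\label{var}

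This section compares a general vector $p$ with uniform sampling at the same value of $M$. Since $0<M<n$, there is a unique real $x_0$ with $M(x_0)=M$.

\begin{prop}\label{varineq}
For every $n$ and $p$,
\[ \sigma^2(x_0)\leq\sigma^2\leq\min\{M,\,2(n-M)\}. \]
\end{prop}

\begin{proof}
Let $Z=e^{-nX}$ and
\[ F(z)=\frac{z-1}{\log z}=\int_0^1z^s\,ds. \]
Then
\begin{equation}\label{Zform}
M=n\,\ee[F(Z)],\qquad \sigma^2=n\big(\ee[ZF(Z)]-\ee[Z]^2\big).
\end{equation}
On $(0,1)$ one has $z\leq F(z)\leq(1+z)/2$. Hence $\sigma^2\leq M$, and
\[ \sigma^2\leq n\,\ee[Z](1-\ee[Z])\leq2(n-M). \]

For the lower bound, put $y=n/x_0$, $z_0=e^{-y}$ and $F_0=F(z_0)=\ee[F(Z)]$. Since $F$ is increasing and concave, $J:=\ee[Z]-z_0$ is non-negative. Using $F_0\geq\ee[Z]$,
\begin{align*}
\frac{\sigma^2-\sigma^2(x_0)}{n}
&=\ee[(Z-z_0)(F(Z)-F_0)]+J\big(F_0-\ee[Z]-z_0\big)\\
&\geq\ee[(Z-z_0)(F(Z)-F_0)]-z_0J.
\end{align*}

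Integrating the identity $z^s=\frac{\sin\pi s}{\pi}\int_0^\infty\frac{z}{z+t}t^{s-1}dt$ over $s\in(0,1)$ shows that $F(z)=\int\frac{z}{z+t}\,\rho(dt)$ for a positive measure $\rho$ on $(0,\infty)$. Define
\[ D(z)=\int\frac{t\,\rho(dt)}{(z+t)(z_0+t)},\qquad
   H(z)=\int\frac{t\,\rho(dt)}{(z+t)(z_0+t)^2}. \]
Then
\[ F(z)-F_0=(z-z_0)D(z)=F'(z_0)(z-z_0)-(z-z_0)^2H(z). \]
Taking expectations gives $F'(z_0)J=\ee[(Z-z_0)^2H(Z)]$. It therefore suffices to prove that
\begin{equation}\label{pointwise}
\frac{z_0H(z)}{D(z)}\leq F'(z_0)\qquad\text{for all }z>0.
\end{equation}

The left side is the average of the decreasing function $z_0/(z_0+t)$ with respect to the measure $\frac{t}{z+t}\cdot\frac{\rho(dt)}{z_0+t}$. The factor $t/(z+t)$ is increasing, so deleting it can only increase the average. The measure $\rho(dt)/(z_0+t)$ has mass $F_0/z_0$, and
\[ \int\frac{z_0\,\rho(dt)}{(z_0+t)^2}=\frac{F_0}{z_0}-F'(z_0). \]
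So the left side of (\ref{pointwise}) is at most $1-z_0F'(z_0)/F_0$. Finally,
\[ F'(z_0)\Big(1+\frac{z_0}{F_0}\Big)
=\frac{e^y-1-y}{y^2}\cdot\frac{e^y-1+y}{e^y-1}\geq1, \]
because $(e^y-1)^2\geq y^2e^y$, which is the inequality $\sinh(y/2)\geq y/2$. This proves (\ref{pointwise}).
\end{proof}

\section{Large samples}\label{large}

We can now prove the main result.

\begin{theorem}\label{main}
One has $d_n\to0$ as $n\to\infty$.
\end{theorem}

Take an arbitrary finite vector $p=p^{(n)}$ for each $n$. It is enough to find, within any subsequence, a further subsequence along which
\begin{equation}\label{goal}
K_n\approx K_{n,m}
\end{equation}
for some random number of boxes $m=m^{(n)}\in\{1,2,\ldots,\infty\}$. Here the balls are dropped uniformly, conditionally on $m$. We may assume that $\sigma$ either tends to infinity or stays bounded. Propositions \ref{grow} and \ref{bounded} treat these two cases, and together prove Theorem \ref{main}. If a formula below fails to define an admissible $m$ on an event of probability $o(1)$, we set $m=1$ there.

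\begin{prop}\label{grow}
If $\sigma\to\infty$, then (\ref{goal}) holds along a subsequence.
\end{prop}

\begin{proof}
By Proposition \ref{varineq} we may assume that $\sigma^2(x_0)/\sigma^2\to\theta\in[0,1]$. The same proposition gives $M\geq\sigma^2$ and $n-M\geq\sigma^2/2$. In view of (\ref{normal}), we must arrange that $K_{n,m}\approx\lfloor M+\sigma G\rfloor$.

Suppose first that $\theta>0$. Let $m$ be the least integer with
\[ M(m)\geq M+\sqrt{1-\theta}\,\sigma G. \]
For each fixed value of $G$, the right side lies in $(1,n)$ for large $n$. Since $0<M'(x)<1$, it differs from $M(m)$ by at most $1$. By (\ref{lip}),
\[ \sigma^2(m)=\sigma^2(x_0)+O(\sigma)=(\theta+o(1))\sigma^2. \]
Apply (\ref{normal}) conditionally on $G$, and then bounded convergence. With $G'$ an independent standard normal variable, this gives
\[ K_{n,m}\approx\big\lfloor M+\sigma(\sqrt{1-\theta}\,G+\sqrt{\theta}\,G')\big\rfloor, \]
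as required.

Now suppose that $\theta=0$. With $y=n/x_0$,
\[ \frac{\sigma^2(x_0)}{n-M}=\frac{e^{-y}\big(1-(1+y)e^{-y}\big)}{y-1+e^{-y}}. \]
The left side tends to $0$. The right side is positive and continuous in $y$, with limit $1$ as $y\to0$. Hence $y\to\infty$, and consequently $\eps(x_0)\sim\sigma^2(x_0)=o(\sigma^2)$.

Take $m=\lfloor x_0+\sigma G\rfloor$. Fix $C>1$, and let $I$ be the set of integers within $C\sigma$ of $x_0$. Since $x_0\geq M\geq\sigma^2$, one has $n/j\to\infty$ and $\eps(j)=\eps(x_0)+o(\sigma)$, uniformly for $j\in I$. Let $\Pi$ be a unit rate Poisson process independent of $G$, and put
\[ h(j)=j-\Pi(\eps(j)). \]
Since $C$ is arbitrary, Lemma \ref{empty} gives $K_{n,m}\approx h(m)$.

Monotonicity of $\Pi$, and Chebyshev's inequality at the two ends of $I$, show that with probability tending to $1$,
\[ h(j)=M+(j-x_0)+o(\sigma)\qquad\text{uniformly for }j\in I. \]
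Condition on such a realization of $\Pi$. As $h(j+1)\leq h(j)+1$, each integer $k$ with $|k-M|\leq(C-1)\sigma$ equals $h(j)$ for some $j\in I$. This $j$ satisfies $j-x_0=k-M+o(\sigma)$. Therefore, uniformly over these $k$,
\[ \pp(h(m)=k\mid\Pi)\geq\pp(m=j)=(1+o(1))\,\pp(\lfloor M+\sigma G\rfloor=k). \]
Summing over $k$ and letting $C\to\infty$ shows that $h(m)\approx\lfloor M+\sigma G\rfloor$.
\end{proof}

Limit laws in the case of bounded variance are studied in \cite{HJ}. The proof below derives what we need directly and identifies the mixing law.

\begin{prop}\label{bounded}
If $\sigma$ is bounded, then (\ref{goal}) holds along a subsequence.
\end{prop}

\begin{proof}
By (\ref{Zform}),
\[ \sigma^2=\sum_ie^{-\lambda_i}\big(1-(1+\lambda_i)e^{-\lambda_i}\big)+n\Var(Z), \]
and every term is non-negative. Boundedness of the sum gives
\begin{equation}\label{tight}
\sum_{\lambda_i\leq2}\lambda_i^2=O(1),\qquad\sum_{\lambda_i>1}e^{-\lambda_i}=O(1).
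\end{equation}
Put $A=\sum_{\lambda_i\leq1}\lambda_i$ and $B=\sum_{\lambda_i>2}\lambda_i$. Then $A+B=n-O(1)$, and
\[ n\Var(Z)\geq(e^{-1}-e^{-2})^2AB/n. \]
So along a subsequence one of $A,B$ is bounded.

Suppose that $B$ is bounded. Then $\sum_i\lambda_i^2=O(1)$, and part 1 of Lemma \ref{poisson} applies. If $N$ is Poisson with mean $\lambda$, then
\[ \ee\big[z^{(N-1)_+}\big]=e^{-\lambda}\Big(1+\frac{e^{\lambda z}-1}{z}\Big)
=e^{-\lambda}+\int_0^\lambda e^{u(z-1)}e^{u-\lambda}\,du. \]
Thus $(N-1)_+$ has a mixed Poisson law. It follows that $\sum_i(N_i-1)_+$ is Poisson with a random mean $U$, where $\ee[U]\leq\frac12\sum_i\lambda_i^2=O(1)$. Take $m=\lceil n^2/2U\rceil$, with $m=\infty$ if $U=0$. The birthday approximation and the tightness of $U$ give (\ref{goal}).

Suppose instead that $A$ is bounded. By part 2 of Lemma \ref{poisson},
\[ K_n\approx\widetilde K:=\#\{i:N_i>0\}. \]
Let $k=\#\{i:\lambda_i>1\}$. Jensen's inequality and (\ref{tight}) give
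\[ \eps(k)\leq\sum_{\lambda_i>1}e^{-\lambda_i}=O(1), \]
so $k=o(n)$ and $\eps'(k)\to0$. Choose $L\to\infty$ so slowly that $Lk=o(n)$ and $e^L\eps'(k)\to0$, and let $k'=\#\{i:\lambda_i>L\}$. Then $k'\geq1$ for large $n$, and $k-k'=O(e^L)$ by (\ref{tight}). Hence $\eps(k)-\eps(k')\to0$.

The number of $i$ with $\lambda_i>L$ and $N_i=0$ is a sum of independent indicators, each of mean at most $e^{-L}$. Its mean $c$ is bounded, so its law is within $o(1)$ of the Poisson law of mean $c$. Moreover $c\geq\eps(k')$, again by Jensen's inequality. Let $Y_1,Y_2$ be Poisson with means $c-\eps(k')$ and $\eps(k')$, independent of each other and of the $N_i$, and put
\[ m=k'+\#\{i:\lambda_i\leq L,\ N_i>0\}-Y_1. \]
Then $\widetilde K\approx m-Y_2$. In particular $m\geq1$ with probability tending to $1$. Also
\[ \ee|m-k|\leq A+\sum_{\lambda_i>1}e^{-\lambda_i}=O(1). \]
Hence $n/m\to\infty$ and $\eps(m)-\eps(k')\to0$ in probability. Lemma \ref{empty}, applied conditionally on $m$, gives $K_{n,m}\approx m-Y_2$.
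\end{proof}

Theorem \ref{main} reduces extremal problems for $K_n$ to a maximization over one integer. The second part of Corollary \ref{extremal} is a large $n$ counterpart of Pitman's bound for $\pp(K_3=2)$.

\begin{cor}\label{extremal}
\begin{enumerate}
\item Uniformly over $E\subseteq\{1,\ldots,n\}$,
\[ \sup_{P\in\LL_n}P(E)=\max_mv_{n,m}(E)+o(1). \]
\item The supremum of $\pp(K_n=n-1)$ over all infinite exchangeable sequences tends to $1/e$.
\end{enumerate}
\end{cor}

\begin{proof}
The error in part 1 lies between $0$ and $d_n$. For part 2, note that
\[ v_{n,m}(n-1)=\binom n2\frac{(m)_{n-1}}{m^n}\leq\binom n2\frac1m\,e^{-\binom{n-1}{2}/m}\leq\frac{n}{(n-2)e}, \]
and that the left side tends to $1/e$ when $m=\binom n2$.
\end{proof}

\section{Samples of size four}\label{four}

In this section we show that $\LL_4=\UU_4$. The first step is to list the inequalities which define $\UU_4$.

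Let $T=\{0,1,\frac12,\frac13,\ldots\}$. With $x=1/m$ one has $v_{4,m}(k)=S(4,k)\beta_k(x)$, where
\[ \beta_k(x)=x^{4-k}\prod_{i=1}^{k-1}(1-ix)\qquad(1\leq k\leq4). \]
The $\beta_k$ form a basis of the polynomials of degree at most $3$. So a law $P$ on $\{1,2,3,4\}$ defines a linear functional $\Lambda$ by $\Lambda(\beta_k)=P(k)/S(4,k)$. It satisfies $\Lambda(1)=1$, and for $P=v_{4,m}$ it is evaluation at $1/m$. For an integer $l\geq1$, write
\[ a=\frac1l,\qquad b=\frac1{l+1},\qquad Q_l(x)=(x-a)(x-b). \]

\begin{lemma}\label{facets}
If $\Lambda(xQ_l)\geq0$ for all $l\geq1$ and $\Lambda((1-x)Q_l)\geq0$ for all $l\geq2$, then $P\in\UU_4$.
\end{lemma}

\begin{proof}
By the separation theorem, it suffices that $\Lambda\geq0$ on the cone of polynomials of degree at most $3$ which are non-negative on $T$. This cone is closed and contains no line, so it is generated by its extreme rays.

Let $q$ span such a ray. Put $r=x^e\prod_i(x-t_i)$, where $e$ is the order of vanishing of $q$ at $0$ and the $t_i$ are the distinct nonzero roots of $q$ in $T$. The set $T\setminus\{t_i\}$ is compact and $q/r$ does not vanish on it, so $|r|\leq Cq$ on $T$ for some $C$. If $\deg r<3$, then $q\pm r/C$ and $q\pm xr/C$ all lie in the cone, contradicting extremality. Hence $q$ is a multiple of the cubic $r$.

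Considering signs on $T$ leaves only $xQ_l$, $(1-x)Q_l$ with $l\geq2$, and their limits $x^3$ and $(1-x)x^2$.
\end{proof}

Now let $P$ come from a finite vector $p$, and put
\[ \mu=\ee[X]=P_2,\qquad V=\Var(X)=P_3-P_2^2. \]
One has
\begin{gather*}
P(1)=P_4,\qquad P(2)=4(P_3-P_4)+3(P_2^2-P_4),\\
P(3)=6(P_2-2P_3+2P_4-P_2^2).
\end{gather*}
Checking on the basis $1,\beta_1,\beta_2,\beta_3$ shows that for $q=\sum_jq_jx^j$,
\begin{equation}\label{Lam}
\Lambda(q)=\ee[q(X)]-\frac{3q_2+2q_1}{7}\,V.
\end{equation}

The second family of inequalities in Lemma \ref{facets} is handled by a symmetrization argument of the kind used by Bollob\'as \cite{Bo}.

\begin{lemma}\label{upperfam}
For all $p$ and all $l\geq2$, one has $\Lambda((1-x)Q_l)\geq0$.
\end{lemma}

\begin{proof}
Let $q=(1-x)Q_l$. Among vectors of a given length which minimize $\Lambda(q)$, take one of smallest support. Vary two of its positive coordinates with their sum fixed, and let $w$ be their product. Then $P_2$ and $P_3$ are affine in $w$, the slope of $P_2$ is $-2$, and $P_4$ is quadratic with leading term $2w^2$. By (\ref{Lam}), $\Lambda(q)$ is a polynomial of degree at most $2$ in $w$, and the coefficient of $w^2$ is
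\[ -2+\frac47(3+a+b-2ab)=-\frac27(1-2a)(1-2b)\leq0. \]
If the two coordinates were different, this concave function would have an interior minimum and so be constant. Merging the two coordinates would then give a minimizer of smaller support. Hence the minimizer is uniform on some $m$ points, and the minimum is $q(1/m)\geq0$.
\end{proof}

For the first family we need a lower bound on $V$ when $\mu$ lies between two consecutive points of $T$.

\begin{lemma}\label{gap}
If $b\leq\mu<a$, then $(a-\mu)(\mu-b)\leq2bV$.
\end{lemma}

\begin{proof}
We may assume that $p$ minimizes $P_3$ among vectors with the same length and the same $P_2$. Suppose that it has coordinates $0<x_1\leq x_2<x_3$. For small $\delta>0$, the cubic $(w-x_1)(w-x_2)(w-x_3)+\delta$ has three positive roots. Replacing $x_1,x_2,x_3$ by these roots preserves $P_1$ and $P_2$ and lowers $P_3$ by $3\delta$, a contradiction.

So the positive coordinates consist of $j$ copies of some $t$ and one more coordinate $s\leq t$. Then $\frac1{j+1}\leq\mu<\frac1j$, which forces $j=l$. Direct computation gives
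\[ V=s(1-s)(t-s)^2,\quad \mu-b=(1-b)(t-s)^2,\quad a-\mu=as\big(2-(l+1)s\big). \]
The lemma follows since $a(1-b)=b$ and $l+1\geq2$.
\end{proof}

\begin{lemma}\label{lowerfam}
For all $p$ and all $l\geq1$, one has $\Lambda(xQ_l)\geq0$.
\end{lemma}

\begin{proof}
The case $l=1$ holds because $xQ_1=\beta_3/2$.

Let $l\geq3$, and put $\gamma=\frac{8l+6}{7l(l+1)}$. Expanding (\ref{Lam}) about $\mu$ gives
\begin{equation}\label{expand}
\Lambda(xQ_l)=\mu Q_l(\mu)+\ee[X(X-\mu)^2]+(2\mu-\gamma)V.
\end{equation}
Since $14l^2\geq(8l+6)(l+1)$ for $l\geq3$, one has $\gamma\leq2b(1-b)$. There are three cases.
\begin{itemize}
\item If $\mu\geq a$, every term of (\ref{expand}) is non-negative.
\item If $b\leq\mu<a$, Lemma \ref{gap} bounds (\ref{expand}) below by $(2\mu(1-b)-\gamma)V\geq0$.
\item If $\mu<b$, use $V=\ee[X(X-\mu)]$ and the Cauchy--Schwarz inequality to get $\ee[X(X-\mu)^2]\geq V^2/\mu$. The first two terms of (\ref{expand}) then add up to at least $2V\sqrt{Q_l(\mu)}\geq2V(b-\mu)$. So (\ref{expand}) is at least $(2b-\gamma)V\geq0$.
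\end{itemize}

For $l=2$ we adapt the classical proof of Schur's inequality. Put
\[ g_i=p_i^2-p_i(1-p_i)+\sum_{\substack{j<k\\ j,k\neq i}}p_jp_k. \]
Then $2\sum_ip_i^2g_i=P_2-5P_3+6P_4+V$, so (\ref{Lam}) gives
\[ 6\Lambda(xQ_2)=2\sum_ip_i^2g_i+\frac67V. \]
Order the coordinates so that $p_1\geq p_2\geq\cdots$, appending a zero if necessary. For $i\geq3$,
\[ g_i\geq(p_1-p_i)(p_2-p_i)+(1-p_1-p_2-p_i)(p_1+p_2-p_i)\geq0. \]
Let $R=1-p_1-p_2$ and $E=\sum_{3\leq j<k}p_jp_k$. Then
\[ p_1^2g_1+p_2^2g_2=(p_1-p_2)^2\big[p_2^2-(R-p_1)(p_1+p_2)\big]+(p_1^2+p_2^2)E. \]
This is clearly non-negative if $R\leq p_1$. It is also non-negative if $R>p_1$, because $E\geq R(R-p_2)/2$ and hence
\[ (p_1^2-p_2^2)(p_1-p_2)(R-p_1)\leq p_1^2\,\frac{(R-p_2)^2}{4}\leq p_1^2E. \qedhere \]
\end{proof}

\begin{theorem}\label{thmfour}
The possible laws of $K_4$ are exactly the mixtures of the $v_{4,m}$.
\end{theorem}

\begin{proof}
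Combine Lemmas \ref{facets}, \ref{upperfam} and \ref{lowerfam} with the reduction in Section \ref{back}.
\end{proof}

\section{Samples of size at least six}\label{six}

The counterexamples in this section come from adding one small atom to a uniform distribution. As noted in the introduction, the failure of the conjecture for $n=7$ is due to Yakubovich. Define
\[ \theta_k=\frac{S(n-1,k-1)}{S(n,k)},\qquad
   c(n,m)=\sum_{j=1}^m(-1)^j\binom mj\theta_{j+1}. \]

\begin{lemma}\label{test}
Suppose that $2\leq m\leq n-2$ and $c(n,m)<0$. Let $p$ have $m$ coordinates equal to $(1-\delta)/m$ and one equal to $\delta$. Then for all small $\delta>0$, the law of $K_n$ is not in $\UU_n$.
\end{lemma}

\begin{proof}
Let
\[ \phi(k)=\frac{(-1)^{k-1}}{(k-1)!\,S(n,k)}. \]
For $1\leq j\leq n$,
\[ \ee[\phi(K_{n,j})]=j^{1-n}\sum_{k=1}^j(-1)^{k-1}\binom{j-1}{k-1}, \]
which is $1$ for $j=1$ and $0$ otherwise. Since $K_n\leq m+1<n$, a mixture representing its law could involve only the $v_{n,j}$ with $j\leq m+1$. This would give $\ee[\phi(K_n)]\geq0$.

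On the other hand, conditioning on the number of balls in the small box gives
\[ \ee[\phi(K_n)]=n\delta\,\ee[\phi(1+K_{n-1,m})]+O(\delta^2)
=n\delta\,m^{1-n}c(n,m)+O(\delta^2), \]
which is negative for small $\delta$.
\end{proof}

\begin{theorem}\label{thmsix}
For every $n\geq6$, one has $\LL_n\neq\UU_n$.
\end{theorem}

\begin{proof}
For $n=6,7$, apply Lemma \ref{test} with $m=4$:
\begin{align*}
c(6,4)&=-\frac4{31}+1-\frac{20}{13}+\frac23=-\frac1{1209},\\
c(7,4)&=-\frac4{63}+\frac{186}{301}-\frac{36}{35}+\frac{13}{28}=-\frac{533}{54180}.
\end{align*}
For $n\geq8$ take $m=3$, so that $c(n,3)=-3\theta_2+3\theta_3-\theta_4$. The first four values are as follows, with the last column rounded.
\[
\begin{array}{c|cccc}
n&\theta_2&\theta_3&\theta_4&c(n,3)\\ \hline
8&1/127&63/966&301/1701&-0.0049\\
9&1/255&127/3025&966/7770&-0.0101\\
10&1/511&255/9330&3025/34105&-0.0126\\
11&1/1023&511/28501&9330/145750&-0.0132
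\end{array}
\]

For $n\geq12$ we show that $\theta_4\geq3\theta_3$. Let $s_k=k!\,S(n-1,k)$ be the number of surjections from an $(n-1)$-set onto a $k$-set. The Stirling recurrence gives $1/\theta_k=1+s_k/s_{k-1}$. Moreover
\[ s_2\leq2^{n-1},\qquad s_3\geq3^{n-1}-3\cdot2^{n-1},\qquad s_4\leq4^{n-1}. \]
Put $x=(3/2)^{n-1}$. Then $x\geq86$ and $(4/3)^{n-1}=(8/9)^{n-1}x\leq0.28x$. Therefore
\[ \frac3{\theta_4}\leq3+0.84x\cdot\frac{x}{x-3}\leq3+0.88x\leq x-2\leq\frac1{\theta_3}. \qedhere \]
\end{proof}

{\it Remark:} For $n=5$ one has $c(5,2)=11/75$ and $c(5,3)=1/25$, so Lemma \ref{test} gives no counterexample. This is consistent with the conjecture that $\LL_5=\UU_5$, which remains open.

\section{Partition structures}\label{struct}

A random discrete distribution determines a partition structure, namely the sequence of laws of the partitions of $n$ formed by the multiplicities in a sample of size $n$. Problem 11 of \cite{P} asks whether two random discrete distributions which give the same law of $K_n$ for every $n$ must have the same partition structure. This holds for deterministic frequencies, since $\pp(K_n=1)=P_n$ for $n\geq2$. In general it fails.

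\begin{prop}\label{magic}
There are two random distributions on three points which have different partition structures but give the same law of $K_n$ for every $n$.
\end{prop}

\begin{proof}
Let the first be a uniformly chosen row, and the second a uniformly chosen column, of the doubly stochastic matrix
\[ \frac1{15}\begin{pmatrix}8&1&6\\3&5&7\\4&9&2\end{pmatrix}. \]
For a random distribution $(p_1,p_2,p_3)$, the law of $K_n$ is determined by
\[ \pp(K_n=1)=\ee\Big[\sum_ip_i^n\Big]\qquad\text{and}\qquad\ee[3-K_n]=\ee\Big[\sum_i(1-p_i)^n\Big]. \]
Each of these is one third of a sum over all nine entries of the matrix, and so is the same in the two cases.

The ranked frequencies are the almost sure limits of the ranked sample proportions, so the partition structure determines their law. No row is a rearrangement of a column. Hence the two partition structures differ.
\end{proof}

\end{document}
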